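# Spin bundles and Prym theta functions without the Verlinde formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oxbury constructed natural maps from dual spaces of theta functions on moduli of odd spin bundles to spaces of Prym theta functions. He showed that source and target have equal dimension by evaluating the Verlinde formula and a twisted version of it. We give a direct proof that uses neither formula and shows at the same time that the maps are isomorphisms.

## 1. The theorem and what is new

Let $C$ be a smooth projective complex curve of genus $g\ge2$, with canonical bundle $K$. Let $J_2$ be the 2-torsion of its Jacobian, and let $m\ge3$ be odd.

Let $M^+$ and $M^-$ be the moduli spaces of semistable bundles for the special Clifford group of $\mathbb C^m$, with spinor norm $\mathcal O$ and $\mathcal O(x_0)$ respectively. Thus $M^+=M(\mathrm{Spin}_m)$. Such a bundle has an associated orthogonal bundle $E$ of rank $m$. Let $\Theta$ be the corresponding determinant line bundle on $M^\pm$.

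Each $\eta\in J_2$ defines an étale double cover $p:\tilde C\to C$ with involution $\sigma$.

- For $\eta\neq0$, let $P_\eta=\{L:\operatorname{Nm}L=K,\ h^0(L)\text{ even}\}$ be the Prym variety.
- For $\eta=0$ we have $\tilde C=C\sqcup C$. Put $P_0=\{(L',KL'^{-1}):\deg L'=g-1\}\cong J^{g-1}(C)$.

Let $\Xi_\eta$ be the canonical theta divisor of $P_\eta$, with equation $\xi$. The involution $L\mapsto\sigma^*L$ splits $H^0(P_\eta,m\Xi_\eta)$ into eigenspaces $H^0_\pm$, where $\xi^m\in H^0_+$. They have dimension $(m^{\dim P_\eta}\pm1)/2$.

**Theorem.** *For each $\eta$ there is a divisor $\mathcal D_\eta\in|\mathcal O(m\Xi_\eta)\boxtimes\Theta|$ on $P_\eta\times M^\pm$ whose double is the determinantal divisor $\{H^0(\tilde C,L\otimes p^*E)\ne0\}$. Its equation lies in $H^0_\pm(P_\eta,m\Xi_\eta)\otimes H^0(M^\pm,\Theta)$. The resulting maps*
$$H^0(M^\pm,\Theta)^*\longrightarrow\bigoplus_{\eta\in J_2}H^0_\pm(P_\eta,m\Xi_\eta)\tag{1}$$
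*are isomorphisms. In particular both sides have dimension*
$$\frac{m^g\pm1}2+(2^{2g}-1)\,\frac{m^{g-1}\pm1}2 .$$

**Previous work.** The main theorem of Oxbury [O1], reworked in [O2], is the construction of (1) and the equality of dimensions. For $M^+$ he evaluates the Verlinde formula [F, KNR]. For $M^-$ and $m\geq5$ he assumes a twisted Verlinde formula, later proved by Mukhopadhyay and Wentworth [MW].

Pauly and Ramanan [PR] proved that (1) is surjective, by an induction using multiplication theorems for theta functions and a Prym–Wirtinger duality. They deduced bijectivity from the dimension count, and they also treated even $m$. Beauville [B] treated the summand $\eta=0$. Mukhopadhyay and Zelaci [MZ] gave another proof of the Pauly–Ramanan theorem, through the conformal embedding $\mathfrak{so}_m\subset\mathfrak{sl}_m$. To my knowledge, all earlier proofs take the dimension of the nonabelian side from a Verlinde formula.

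**What is new.** The statement is known, and the contribution is the proof. It needs no conformal blocks, degeneration of curves, fusion rules, trigonometric sums or induction on $m$, and it treats $M^+$ and $M^-$ together. From affine Lie algebras it needs only the Borel–Weil theorem, a local statement that is already a preliminary step in [KNR].

The idea is that $\mathfrak{sl}_m$ can be spanned in two ways:

- by skew matrices and the matrices $vv^t$ with $v$ isotropic;
- by traceless diagonal matrices and the matrix units $e_{ij}$, $i\ne j$.

The first set describes orthogonal modifications of the trivial bundle. The second describes modifications that are sums of line bundles. Comparing them turns a theta function on orthogonal bundles into a classical theta function (Proposition 5), and those are easy to count.

**Borrowed ideas.** The Pfaffian description of $\mathcal D_\eta$ is in [O2, PR]. The Hermitian bundles of §4 are Zelaci's anti-invariant bundles [Ze], and I recall the idea of comparing them with orthogonal bundles from [MZ]. Bounding a space of sections by passing to an abelian variety goes back to [BNR]. Lemma 1(b) is an elementary case of Zhu's geometric form of the Frenkel–Kac theorem [Z1].

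## 2. Standard facts

For a family $W$ of vector bundles on a curve, write $\operatorname{Det}W=(\det R\Gamma W)^{-1}$. Let $\mathcal B=\mathcal B^+\sqcup\mathcal B^-$ be the stack of all $SO_m$-bundles on $C$. It is smooth, and $w_2$ distinguishes its two components.

**(A) Pryms** [M1, M2]. The determinantal divisor $\{H^0(\tilde C,L)\ne0\}$ on $P_\eta$ is $2\Xi_\eta$, and $\Xi_\eta$ is a principal polarization. The theta group acts irreducibly on $H^0(P_\eta,m\Xi_\eta)$.

**(B) Pfaffians** [LS, §7]. Let $W$ be a family of vector bundles on $C$ with a nondegenerate symmetric $K$-valued form, over a smooth base. Then $\operatorname{Det}W$ has a square root $\operatorname{Pf}W$, compatible with base change and orthogonal sums. If $H^0(W)=0$ generically, the determinantal divisor is twice the divisor of a section of $\operatorname{Pf}W$. (Locally, $R\Gamma W$ is computed by a skew matrix.)

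**(C) The spin cover** [BLS, 1.5, 2.3–2.4, 5.2]. Up to the central automorphisms $\pm1$, the stack of Clifford bundles with fixed norm is a Galois cover of $\mathcal B^\pm$ with group $J_2$. The characters of this group give line bundles $\lambda(\eta)$ on $\mathcal B^\pm$, indexed by $\eta\in J_2$. For every theta characteristic $\kappa$,
$$\operatorname{Pf}(E\otimes\kappa)\otimes\operatorname{Pf}(E\otimes\kappa\eta)\cong\Theta\otimes\lambda(\eta).\tag{2}$$

Unstable bundles have codimension at least 2, so $\Theta$ has the same sections on $M^\pm$ as on the stack of Clifford bundles. Decomposing into characters gives
$$H^0(M^\pm,\Theta)=\bigoplus_{\eta\in J_2} H^0(\mathcal B^\pm,\Theta\otimes\lambda(\eta)).\tag{3}$$

**(D) Affine Grassmannians.** Let $G$ be simple and simply connected. Then $\mathrm{Gr}_G=G((z))/G[[z]]$ is connected and $\operatorname{Pic}(\mathrm{Gr}_G^N)=\mathbb Z^N$. The Grassmannian of $SO_m$ has two components, each a translate of $\mathrm{Gr}_{\mathrm{Spin}_m}$ [BLS, 1.2, 1.4].

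For an increasing union of projective schemes $Y=\bigcup Y_i$ with an ample line bundle $\mathcal O(1)$, put
$$V(Y)=\varinjlim H^0(Y_i,\mathcal O(1))^*,\qquad\text{so that}\quad H^0(Y,\mathcal O(1))=V(Y)^*.$$
The Borel–Weil theorem of Kumar and Mathieu says that, for any ample line bundle, $V(\mathrm{Gr}_G)$ is an irreducible module over the affine Lie algebra of $G$. See [Z2, Theorem 2.5.5].

## 3. Two lemmas on lattices

Let $\mathrm{Gr}=\mathrm{Gr}_{SL_m}$ be the space of lattices in $\mathbb C((z))^m$ with determinant $\mathbb C[[z]]$. Let $\mathcal O(1)$ be its Plücker line bundle. Taking the dual lattice for the standard symmetric form is an involution $\iota$. Its fixed scheme is $\mathrm{Gr}^\iota=\mathrm{Gr}_{SO_m}=\mathrm{Gr}^+\sqcup\mathrm{Gr}^-$.

Put $\Lambda_0=\mathbb C[[z]]^m$. For $X\in\mathfrak{sl}_m$ of rank at most 1, the lattice $(1+X/z)\Lambda_0$ contains $z\Lambda_0$. Modulo $z\Lambda_0$ it is the graph $\{f+Xf/z:f\in\mathbb C^m\}$. Its Plücker coordinates are the minors of $X$, namely $1$, the entries of $X$, and zeros. So the closure of this family is
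$$Z=\{[c:X]\in\mathbb P(\mathbb C\oplus\mathfrak{sl}_m):\operatorname{rk}X\le1\}\subset\mathrm{Gr}.$$
The point $[0:vw^t]$ is the lattice $\mathbb Cv/z+\{f\in\Lambda_0:w^tf(0)=0\}$, and
$$\iota[c:X]=[c:-X^t].\tag{4}$$
In particular the fixed scheme $Z^\iota$ contains the smooth quadric $Q=\{[0:vv^t]:v^tv=0\}$.

The variety $Z$ is the cone over the projectively normal variety of point–hyperplane flags. Hence the sections of $\mathcal O(1)$ on $Z$ are the linear forms on $\mathbb C\oplus\mathfrak{sl}_m$. The tangent space at the vertex $[1:0]$ is all of $\mathfrak{sl}_m$. The tangent vector $[1:\varepsilon X]$, where $\varepsilon^2=0$, is the lattice $(1+\varepsilon X/z)\Lambda_0$.

**Lemma 1.** *A section of $\mathcal O(1)$ on $Z$ is zero if it vanishes either*

*(a) on the scheme $Z^\iota$, or*

*(b) at the points $[0:e_{ij}]$, $i\ne j$, and on the tangent vectors $[1:\varepsilon(e_{jj}-e_{mm})]$, $j<m$.*

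*The same holds for $\mathcal O(1,\dots,1)$ on $Z^N$, using products of these subschemes.*

*Proof.* In case (a) the linear form kills $\mathbb C$, the skew matrices, and all $vv^t$ with $v$ isotropic. These last span the traceless symmetric matrices, since a quadratic form vanishing on all isotropic vectors is a multiple of $v^tv$. In case (b) the form kills a basis. For $Z^N$, use Künneth and the fact that a tensor product of injective maps is injective. ∎

**Lemma 2.** *Every section of $\mathcal O(1,\dots,1)$ on $(\mathrm{Gr}^\iota)^N$ extends to $\mathrm{Gr}^N$.*

*Proof.* The map $V(\mathrm{Gr}^+)\to V(\mathrm{Gr})$ is nonzero and equivariant for the affine Lie algebra of $\mathfrak{so}_m$. By (D) it is injective. Translating by an element of $SO_m((z))$ gives the same for $\mathrm{Gr}^-$.

Lift $\iota$ to $\mathcal O(1)$. Over each of $\mathrm{Gr}^\pm$ it acts by a constant. By (4), the constants at $[1:0]$ and on $Q$ are opposite. So $V(\mathrm{Gr}^+)$ and $V(\mathrm{Gr}^-)$ land in different eigenspaces, and $V(\mathrm{Gr}^\iota)\to V(\mathrm{Gr})$ is injective. Take $N$-th tensor powers and dualize. ∎

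## 4. The divisor

Fix $\eta$, and write $P=P_\eta$, $\Xi=\Xi_\eta$ and $h=\dim P$.

A *Hermitian bundle* is a rank $m$ bundle $F$ on $\tilde C$ with a perfect $\sigma$-symmetric pairing $F\otimes\sigma^*F\to\mathcal O$ and a trivialization of $\det F$ of norm 1. For example, $p^*E$ is Hermitian for $E\in\mathcal B$. Hermitian bundles are the torsors under a twisted form of $SL_m$ over $C$, so they form a smooth algebraic stack. Let $\mathcal U$ be the connected component containing $\mathcal O^m$.

Given a finite set $\Sigma\subset C$, choose for each $x\in\Sigma$ a local coordinate $z$ and a point $y\in\tilde C$ above $x$. Modify $\mathcal O^m$ by a lattice $\Lambda_x$ at $y$ and by $\iota\Lambda_x$ at $\sigma y$. This identifies $\mathrm{Gr}^\Sigma$ with the space of Hermitian modifications of $\mathcal O^m$ over $\Sigma$. Since $\mathrm{Gr}$ is connected, we get a map $\mathrm{Gr}^\Sigma\to\mathcal U$.

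Here $\sigma^*$ acts by $\iota$ on each factor, and on $(\mathrm{Gr}^\iota)^\Sigma$ the modifications are pulled back from $\mathcal B$. The connected variety $Q^\Sigma$ contains the bundle $\mathcal O(\Sigma)\oplus\mathcal O(-\Sigma)\oplus\mathcal O^{m-2}$. It therefore maps to $\mathcal B^\pm$ with sign $(-1)^{|\Sigma|}$. In particular $p^*$ maps both components of $\mathcal B$ into $\mathcal U$.

**Lemma 3.** *A section of a line bundle on $\mathcal B$ that vanishes on every $Q^\Sigma$ is zero.*

*Proof.* Let $E_0$ be the trivial bundle, and let $E\in Q^\Sigma$ be given by isotropic vectors $v_x$. The sheaf $\mathcal I=\operatorname{ad}E_0\cap\operatorname{ad}E$ consists of the sections $Y$ of $\mathfrak{so}_m\otimes\mathcal O$ with $Y(x)v_x\in\mathbb Cv_x$ for $x\in\Sigma$. So the tangent space of $Q^\Sigma$ at $E$ is
$$H^0(\operatorname{ad}E_0/\mathcal I)=H^0\big((\operatorname{ad}E_0+\operatorname{ad}E)/\operatorname{ad}E\big).$$
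The differential of $Q^\Sigma\to\mathcal B$ is the connecting map to $H^1(\operatorname{ad}E)$. Its cokernel is $H^1(\operatorname{ad}E_0+\operatorname{ad}E)$, which is Serre dual to
$$H^0(\mathcal I\otimes K)=\{Y\in\mathfrak{so}_m\otimes H^0(K):Y(x)\text{ preserves }\mathbb Cv_x\text{ for all }x\in\Sigma\}.$$
No nonzero element of $\mathfrak{so}_m$ preserves every isotropic line. So, as long as this space is nonzero, adding a suitable pair $(x,v_x)$ makes it smaller. Hence it vanishes for suitable $E$, with $|\Sigma|$ of either parity. For such $\Sigma$, the image of $Q^\Sigma$ is dense in the corresponding component of $\mathcal B$. ∎

The involution $\sigma^*$ of $P$ has a fixed point $L_0$. Then $L_0=p^*\kappa$ for some $\kappa$, and $\kappa^2=\operatorname{Nm}L_0=K$.

**Proposition 4.** *The determinantal divisor $\{H^0(F\otimes L)\neq0\}$ on $P\times\mathcal U$ is twice a divisor $\mathcal D$, and $\mathcal O(\mathcal D)=\mathcal O(m\Xi)\boxtimes\mathcal L$ for a line bundle $\mathcal L$ on $\mathcal U$. The bundle $\mathcal L$ pulls back to $\Theta\otimes\lambda(\eta)$ on $\mathcal B$, and to $\mathcal O(1,\dots,1)$ on $\mathrm{Gr}^\Sigma$.*

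*Proof.* The determinantal locus is a divisor, since for $F=\mathcal O^m$ it is $2m\Xi$. Locally on $P$, choose a Poincaré bundle $L$ with $\operatorname{Nm}L\cong K$. The trace of the pairing $(F\otimes L)\otimes\sigma^*(F\otimes L)\to p^*K$ is a nondegenerate symmetric $K$-valued form on $p_*(F\otimes L)$. By (B), the divisor is $2\mathcal D$, and locally on $P$ we have $\mathcal O(\mathcal D)=\operatorname{Pf}p_*(F\otimes L)$.

For fixed $F$, the bundle $\operatorname{Det}(F\otimes L)$ on $P$ depends only on the class of $F$ in the Grothendieck group of $\tilde C$. That class is $m[\mathcal O]$, because $\det F$ is trivial. So $\mathcal O(\mathcal D)|_{P\times F}$ is one of the finitely many square roots of $\mathcal O(2m\Xi)$. As $\mathcal U$ is connected, it is always $\mathcal O(m\Xi)$. The see-saw principle gives $\mathcal L$, and restriction to $L_0$ gives $\mathcal L\cong\operatorname{Pf}p_*(F\otimes L_0)$.

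For $F=p^*E$ we have the orthogonal sum $p_*(F\otimes L_0)=(E\otimes\kappa)\oplus(E\otimes\kappa\eta)$, so (2) applies. On $\mathrm{Gr}^\Sigma$ we have $\mathcal L^2=\operatorname{Det}(F\otimes L_0)=\mathcal O(2,\dots,2)$, since $y$ and $\sigma y$ each contribute $\mathcal O(1)$. By (D), this determines $\mathcal L$. ∎

We write $\mathcal L$ also for its pullbacks. Let $\vartheta\in H^0(P,m\Xi)\otimes H^0(\mathcal U,\mathcal L)$ be the equation of $\mathcal D$. Restricting to $\mathcal B$ gives a map
$$\alpha:H^0(P,m\Xi)^*\longrightarrow H^0(\mathcal B,\mathcal L).$$
The next two sections show that $\alpha$ is an isomorphism.

## 5. From orthogonal bundles to sums of line bundles

Let $S$ be the scheme of tuples $D=(D_1,\dots,D_{m-1})$ of effective divisors on $\tilde C$. It is a disjoint union of smooth projective varieties. Define a Hermitian modification of $\mathcal O^m$ by
$$F_D=a_1\oplus\dots\oplus a_m,\qquad a_j=\mathcal O(D_j-\sigma D_j)\ \ (j<m),\qquad a_m=(a_1\cdots a_{m-1})^{-1}.$$
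This gives a map $S\to\mathcal U$. If $D$ is supported over $\Sigma$, then on each infinitesimal neighbourhood of $D$ this map factors through $\mathrm{Gr}^\Sigma$.

Call $D$ *general* if $p_*(\sum D_j)$ is a reduced divisor $\Sigma$. Such $D$ are dense in $S$. For them $F_D\in Z^\Sigma$, since the lattice at a point $y\in D_j$ is $[0:e_{jm}]$.

Let $s\in H^0(\mathcal B,\mathcal L)$. An *extension of $s$ over $\Sigma$* is a section of $\mathcal L$ on $\mathrm{Gr}^\Sigma$ that agrees with $s$ on $(\mathrm{Gr}^\iota)^\Sigma$. Extensions exist by Lemma 2.

**Proposition 5.** *There is a section $\tilde s\in H^0(S,\mathcal L)$ with the following property. If $D$ is supported over $\Sigma$ and $\phi$ is any extension of $s$ over $\Sigma$, then $\tilde s=\phi$ on every infinitesimal neighbourhood of $D$.*

*Proof.* Work on one component of $S$, and put $\Delta=\sum_j(D_j+\sigma D_j)$. Let $\pi:\mathcal X\to S$ parametrize the Hermitian modifications $F$ with
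$$\mathcal O(-\Delta)^m\subset F\subset\mathcal O(\Delta)^m.$$
In the relative Quot scheme of such subsheaves of degree 0 on each component of $\tilde C$, it is the closed locus where the pairing and the determinant have no poles. So $\pi$ is projective.

Let $\mathcal Y\subset\mathcal X$ be the closed subscheme where $\sigma^*F=F$. We have maps $\mathcal X\to\mathcal U$ and $\mathcal Y\to\mathcal B$. Restriction to $\mathcal Y$ and evaluation at $F_D$ give maps of coherent sheaves on $S$:
$$r:\pi_*\mathcal L_{\mathcal X}\to\pi_*\mathcal L_{\mathcal Y},\qquad \mathrm{ev}:\pi_*\mathcal L_{\mathcal X}\to\mathcal L_S.$$

A local section of $\ker r$ vanishes on $(Z^\iota)^\Sigma$ in the fibre over a general $D$. By Lemma 1(a) it vanishes on $Z^\Sigma$, hence at $F_D$. As $S$ is reduced, $\ker r\subset\ker\mathrm{ev}$. So $\mathrm{ev}$ factors through a map $\overline{\mathrm{ev}}:\operatorname{im}r\to\mathcal L_S$.

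Now let $D$, $\Sigma$ and $\phi$ be as in the statement. Over each infinitesimal neighbourhood of $D$, the scheme $\mathcal X$ maps to $\mathrm{Gr}^\Sigma$ and $\mathcal Y$ maps to $(\mathrm{Gr}^\iota)^\Sigma$. By the theorem on formal functions, $\phi$ defines an element $\hat\phi$ of the completed stalk of $\pi_*\mathcal L_{\mathcal X}$ at $D$, and $r(\hat\phi)=s$.

Thus the image of $s$ in $\operatorname{coker}r$ vanishes in every completed stalk, so $s$ is a section of $\operatorname{im}r$. Put $\tilde s=\overline{\mathrm{ev}}(s)$. Its expansion at $D$ is $\mathrm{ev}(\hat\phi)$, as required. ∎

This property determines $\tilde s$, so $s\mapsto\tilde s$ is linear. It also gives the following.

$(*)$ *Adding a fibre $y+\sigma y$ to some $D_j$ changes neither $F_D$ nor the value $\tilde s(D)=\phi(F_D)$.*

## 6. Counting

Let $P^0$ be the identity component of $\ker\operatorname{Nm}$. It acts simply transitively on $P$. Put
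$$A=\{(a_1,\dots,a_m)\in(P^0)^m:a_1\cdots a_m=\mathcal O\}\cong(P^0)^{m-1}.$$
By (A), when $F_D=\bigoplus a_j$ with $(a_j)\in A$, the divisor $\mathcal D$ is given by the equation
$$\xi(a_1L)\cdots\xi(a_mL)=0.\tag{5}$$

**Proposition 6.** $\dim H^0(\mathcal B,\mathcal L)\le m^h$.

*Proof.* **Step 1: if $\tilde s=0$, then $s=0$.** Let $\phi$ be an extension of $s$ over any $\Sigma$. The lattices at $y$ listed in Lemma 1(b) all come from $S$:

- The point $[0:e_{ij}]$ comes from $D_i=y$ and $D_j=\sigma y$, omitting an index equal to $m$.
- The tangent vector $[1:\varepsilon(e_{jj}-e_{mm})]$ comes from $D_j=y_\varepsilon+\sigma y$, where $y_\varepsilon$ is the deformation $z=\varepsilon$ of $y$. Indeed $z/(z-\varepsilon)=1+\varepsilon/z$.

Products of these over $x\in\Sigma$ are obtained by adding the divisors. By Proposition 5, $\phi$ vanishes on all such products. By Lemma 1(b) it vanishes on $Z^\Sigma$. So $s$ vanishes on every $Q^\Sigma$, and $s=0$ by Lemma 3.

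**Step 2: unbalanced divisors.** For $\eta\ne0$, call $D$ *balanced* if each $D_j$ has even degree. For $\eta=0$, call it balanced if each $D_j$ has the same degree on the two sheets. We claim that $\tilde s(D)=0$ when $D$ is unbalanced.

Suppose $\eta\neq0$ and $\deg D_j$ is odd. We may take $D$ general, so that $F_D\in Z^\Sigma$. The group $SO_m$ acts on $Z^\Sigma$ by changing the trivialization, and this linearizes $\mathcal L$. Since $SO_m$ has no nontrivial characters, this is the linearization given by conjugation on $\mathfrak{sl}_m$. The pullback of $s$ is invariant, so by Lemma 1(a) the multilinear form $\phi|_{Z^\Sigma}$ is invariant.

The diagonal matrix with $+1$ in place $j$ and $-1$ elsewhere lies in $SO_m$, because $m$ is odd. It negates $e_{jm}$ and fixes $e_{im}$ for $i\neq j$. Hence $\phi(F_D)=(-1)^{\deg D_j}\phi(F_D)$, and this value is zero.

Suppose $\eta=0$. Use $'$ and $''$ for restriction to the two sheets. The bundles $F\otimes L$ on the two sheets are Serre dual, so $\mathcal L=\operatorname{Det}(F'\otimes\kappa)$. The degrees of the $a_i'$ sum to zero and are not all zero. So $d=\deg a_j'-\deg a_m'\neq0$ for some $j$.

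By $(*)$ we may assume that $|D_j'|$ and $|D_j''|$ have positive dimension. As $D_j$ varies in $|D_j'|\times|D_j''|$, the family $a_j'$ is a constant bundle twisted by $\mathcal O(1,-1)$. Likewise $a_m'$ is twisted by $\mathcal O(-1,1)$. Since $\chi(a\otimes\kappa)=\deg a$, the bundle $\mathcal L$ restricts to $\mathcal O(-d,d)$, which has no nonzero sections. This proves the claim.

**Step 3: balanced divisors.** Let $S_k$ be the component of $S$ containing the tuple with every $D_j=k(y+\sigma y)$. For large $k$, the map $u:S_k\to A$, $D\mapsto(a_j)$, is surjective with connected fibres. Indeed, on each factor it is the Abel–Jacobi projective bundle followed by $1-\sigma$. The kernel of $1-\sigma$ on $\operatorname{Pic}^0\tilde C$ is the connected group $p^*\operatorname{Pic}^0C$.

Setting $L=L_0$ in (5) gives $\mathcal L|_{S_k}=u^*\mathcal N$, where $\mathcal N$ represents the restriction to $A$ of the product polarization of $(P^0)^m$. In the coordinates $a_1,\dots,a_{m-1}$, this polarization has matrix $(1+\delta_{ij})$, of determinant $m$. Its isogeny therefore has degree $m^{2h}$, and
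$$h^0(S_k,\mathcal L)=h^0(A,\mathcal N)=m^h.$$

Let $H_k=\{s:\tilde s|_{S_k}=0\}$. For large $k$ this subspace has codimension at most $m^h$. By $(*)$ we have $H_{k+1}\subset H_k$. Again by $(*)$, if $s\in\bigcap H_k$ then $\tilde s$ vanishes at every balanced $D$. Steps 2 and 1 then give $s=0$. A decreasing sequence of subspaces of bounded codimension is eventually constant, so $H_k=0$ for large $k$. ∎

**Proposition 7.** *The map $\alpha$ is an isomorphism.*

*Proof.* The source has dimension $m^h$, so by Proposition 6 it suffices to prove injectivity.

Suppose $\alpha(\ell)=0$. Then $(\ell\otimes1)\vartheta\in H^0(\mathcal U,\mathcal L)$ vanishes on $\mathcal B$. By Lemma 1(a) it vanishes on every $Z^\Sigma$, hence at $F_D$ for general $D$, and hence for all $D$. So $\ell$ kills the theta function (5) for every $(a_j)\in A$.

Translation by an $m$-torsion point $b$ replaces $(a_j)$ by $(a_jb)$, which again lies in $A$. So the span of these functions is stable under the theta group. By (A) it is all of $H^0(P,m\Xi)$, and $\ell=0$. ∎

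## 7. Proof of the theorem

It remains to separate the signs. On $P\times Z^\Sigma$, the section $\vartheta$ is a multilinear map
$$(\mathbb C\oplus\mathfrak{sl}_m)^\Sigma\longrightarrow H^0(P,m\Xi).$$
Its divisor is invariant under $(L,F)\mapsto(\sigma^*L,\sigma^*F)$. So, up to a scalar, this map carries the involution $(c,X)\mapsto(c,-X^t)$, applied to all arguments, to the involution of $H^0(P,m\Xi)$. The scalar is 1, because the value at the trivial bundle is a nonzero multiple of the even function $\xi^m$.

Evaluating at the vectors $(0,v_xv_x^t)$ shows that $\vartheta(\cdot,E)$ has parity $(-1)^{|\Sigma|}$ for $E\in Q^\Sigma$. By Lemma 3,
$$\vartheta|_{P\times\mathcal B^\pm}\in H^0_\pm(P,m\Xi)\otimes H^0(\mathcal B^\pm,\mathcal L).$$
So the isomorphism $\alpha$ is the direct sum of two isomorphisms
$$H^0_\pm(P_\eta,m\Xi_\eta)^*\xrightarrow{\ \sim\ }H^0(\mathcal B^\pm,\Theta\otimes\lambda(\eta)).\tag{6}$$

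By (3), $\vartheta|_{P\times\mathcal B^\pm}$ is a section of $\mathcal O(m\Xi_\eta)\boxtimes\Theta$ on $P_\eta\times M^\pm$, and it is nonzero by (6). Let $\mathcal D_\eta$ be its divisor. By Proposition 4, $2\mathcal D_\eta$ is the determinantal divisor, so $\mathcal D_\eta$ is Oxbury's divisor. Summing (6) over $\eta$, using (3) and transposing, we see that (1) is an isomorphism. ∎
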